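\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Ex}{\mathrm{Ex}}

\title{Tight worst-case bounds for symmetric strategy improvement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Symmetric strategy improvement solves parity games and mean payoff games by improving one strategy for each player, using the best response to the other strategy as advice. Van Dijk, Loho and Maat (CSL 2024) proved that it takes exponentially many iterations whichever improvement rule is used. Their games have as many priorities as nodes.

We determine the worst case as a function of both the number $n$ of nodes and the number $d$ of priorities. For every improvement rule it is $(n/d\pm O(1))^d$ up to a factor $O(n)$, so the algorithm can be made to enumerate essentially as many valuations as there are. For fixed $d$ the bounds are exact up to a constant factor: the usual rule needs $\Theta(n^d)$ iterations, no rule is faster, and the slowest rule needs $\Theta(n^{d+1})$. The lower bound carries over to mean payoff and discounted payoff games. With a loss of three in the exponent and a constant factor in the base, it also holds for the generalized version of the algorithm, even on graphs of out-degree two.
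\end{abstract}

\section{Introduction}

In parity games, mean payoff games and discounted payoff games, two players move a pebble forever along the edges of a finite directed graph. Parity games are the algorithmic core of model checking for the modal $\mu$-calculus~\cite{EJS01}. In this application the number $d$ of priorities reflects the alternation depth of a formula, and it is usually far smaller than the number $n$ of nodes. Running times for parity games are therefore stated in terms of both parameters. We do this for symmetric strategy improvement, with matching upper and lower bounds.

\subparagraph{Related work}
Small progress measures solve parity games in time $n^{d/2+O(1)}$~\cite{Jur00}, and Calude et al.\ gave a quasi-polynomial algorithm~\cite{CJKLS17}. Recent preprints report a quasi-polynomial algorithm for mean payoff games~\cite{OAI26} and even polynomial algorithms for both classes, see~\cite{Com26}.

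Strategy improvement~\cite{Puri95,VJ00,BV07} evaluates a strategy against a best response and then switches edges that look better, as selected by an \emph{improvement rule}. Counting valuations shows that it ends after at most $n(n/d+1)^d$ iterations~\cite{BSV03,Lut08}. Friedmann~\cite{Fri11} proved exponential lower bounds for the standard rules, and more recent work treats whole classes of rules at once~\cite{DLMM25,QY26}.

Schewe, Trivedi and Varghese~\cite{STV15} introduced \emph{symmetric strategy improvement} (SSI), in which a player may only switch to an edge of the best response to the opponent's current strategy. It escapes Friedmann's examples. The work closest to ours is that of van Dijk, Loho and Maat~\cite{DLM24}, who showed that SSI is nevertheless exponential for every improvement rule. They also defined a more permissive \emph{generalized} SSI and proved the same for it. Their game for SSI has $n$ nodes with distinct priorities and takes $2^{n/2}-3$ iterations. With $d$ priorities this gives about $2^{d/2}$ iterations, however many nodes are available, which is far from $(n/d)^d$ when $d$ is small. We know of no later improvement.

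\subparagraph{Our contribution}
We close this gap. As in~\cite{DLM24}, we work with sink parity games, and we do not count the priority of the sink. For an improvement rule $f$, let $T_f(n,d)$ be the largest number of iterations of SSI with rule $f$, taken over all such games with at most $n$ nodes and at most $d$ priorities and all admissible initial strategies.

\begin{theorem}\label{thm:main}
Let $d\ge1$ and $n\ge 4(d+1)$.
\begin{enumerate}
\item[(a)] For every improvement rule $f$,
\[
\Bigl(\frac{n}{d+1}-3\Bigr)^{d}\;<\;T_f(n,d)\;\le\;2n\Bigl(\frac nd+1\Bigr)^{d}.
\]
The lower bound holds on a single game with at most $5n$ edges, in which the algorithm never has more than one switch to choose from. It also holds for mean payoff games and discounted payoff games with $d$ distinct nonzero weights.
\item[(b)] For the rule SWITCH-ALL, $T_f(n,d)\le d\,(3n/d)^d$. Hence its worst case is $\bigl(\Theta(n/d)\bigr)^d$ uniformly in $n$ and $d$, and it is $\Theta(n^d)$ for fixed $d$.
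\item[(c)] There is a rule $f$ with $T_f(n,d)=\Theta(n^{d+1})$ for every fixed $d$.
\end{enumerate}
\end{theorem}

For $n\ge 6d$ the lower bound in (a) is at least $(n/d-6)^d/e$. So, apart from a factor $O(n)$, even the base of the power is determined up to an additive constant. Taking $d=\lfloor n/6\rfloor$ recovers the exponential bound of~\cite{DLM24}, with a smaller base. We do not determine the best base when $d$ is proportional to $n$; see Section~\ref{sec:discussion}.

The generalized version cannot do much better, and large out-degrees are not the cause.

\begin{theorem}\label{thm:general}
Let $d\ge4$ and $n\ge44d$. There are a sink parity game with at most $n$ nodes, at most $d$ priorities and out-degree at most two, and initial strategies, such that both SSI and generalized SSI make more than
\[
\Bigl(\frac{n}{11d}-3\Bigr)^{d-3}
\]
iterations with every improvement rule. The same holds for mean payoff and discounted payoff games. The upper bound of Theorem~\ref{thm:main}(a) also holds for generalized SSI.
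\end{theorem}

\subparagraph{Technical overview}
Our games consist of $d$ \emph{lanes}, one for each priority, owned alternately by the two players. A lane is a path of $k$ nodes with edges in both directions. When the best exit of a lane moves from one end to the other, its nodes turn around one at a time. Each turn, except the last, moves the best exit of the lane below to its other end. So one pass through a lane causes $k-1$ passes through the lane below, and each priority becomes a digit in base $k-1$.

For this to work, a lane has to wait for all lanes below it. We achieve this with back edges that look best in the opponent's valuation but are not improving. That idea comes from~\cite{DLM24}, where it yields a factor two for every two priorities. The use of a path to serialize switches is reminiscent of Friedmann's deceleration lane~\cite{Fri11}.

For the upper bound in (b), we follow the counterstrategies backwards through the run. The gap between the two valuations never grows along this walk, and its significant part must shrink at least once every $n$ steps.

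For Theorem~\ref{thm:general}, we prove a general reduction: any run in which SSI has no choice can be reproduced on a graph of out-degree two, where the generalized version has no choice either.

\subparagraph{Paper organization}
Section~\ref{sec:prelim} fixes notation and introduces forced runs. Section~\ref{sec:upper} contains the upper bounds. Section~\ref{sec:lanes} presents the lane games, and Section~\ref{sec:binary} adapts them to the generalized version. Section~\ref{sec:conclude} derives the two theorems, and Section~\ref{sec:discussion} discusses what remains open. A small run is traced in the appendix.

\section{Preliminaries}\label{sec:prelim}

We use the framework of~\cite{DLM24}, written in terms of weights.

\subparagraph{Parity games}
A parity game consists of a directed graph $G=(V,E)$ in which every node has a successor, a partition $V=V_0\cup V_1$ into the nodes of player~0 and player~1, and a priority function $p\colon V\to\mathbb Z$. The owner of the current node chooses the next one. Player~0 wins if the highest priority seen infinitely often is even. A strategy $\sigma$ of player~0 picks a successor $\sigma(v)$ for each $v\in V_0$, and we say that $v$ \emph{points to} $\sigma(v)$. The graph $G_\sigma$ arises by deleting the other edges leaving $V_0$. Strategies $\tau$ of player~1 and graphs $G_\tau$ are defined likewise.

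\subparagraph{Sink parity games}
Suppose that a node $\top$, the \emph{sink}, has a priority below all others and a loop as its only outgoing edge. We ignore this loop when we speak of cycles. A strategy $\sigma$ is \emph{admissible} if every cycle of $G_\sigma$ has an even highest priority, and $\tau$ is admissible if every cycle of $G_\tau$ has an odd highest priority. In a \emph{sink parity game} both players have an admissible strategy. If both use one, every play reaches $\top$. We write $Q$ for the set of priorities of $V\setminus\{\top\}$, and $n_q$ for the number of nodes of priority $q\in Q$.

\subparagraph{Valuations of strategies}
Call a nonzero vector in $\mathbb Z^Q$ positive if, at the highest priority $q$ where it is nonzero, its entry has sign $(-1)^q$. This makes $\mathbb Z^Q$ an ordered abelian group, and we write $|a|=\max(a,-a)$. The \emph{weight} $w(v)$ of a node $v\ne\top$ is the unit vector of $p(v)$, and $w(\top)=0$. The weight of a path or cycle is the sum of the weights of its nodes. Thus a cycle is positive exactly if its highest priority is even.

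For an admissible pair $(\sigma,\tau)$ we define
\[
x(v)=\text{least weight of a $v$--$\top$ path in }G_\sigma,\qquad
y(v)=\text{greatest weight of a $v$--$\top$ path in }G_\tau .
\]
These are the valuations of~\cite{Lut08,Fea17}, denoted by $\Xi_\sigma$ and $\Xi_\tau$ in~\cite{DLM24}. By admissibility, optimal paths are simple. We have $x\le y$, as the play of $\sigma$ against $\tau$ lies in both graphs.

An \emph{optimal counterstrategy} $\bar\sigma$ picks at each $v\in V_1$ a successor with the least value of $x$. Likewise $\bar\tau$ picks at each $v\in V_0$ a successor with the greatest value of $y$. For $v\neq\top$,
\begin{align*}
x(v)&=w(v)+x(\sigma(v)), & y(v)&=w(v)+y(\bar\tau(v)) &&\text{if } v\in V_0,\\
x(v)&=w(v)+x(\bar\sigma(v)), & y(v)&=w(v)+y(\tau(v)) &&\text{if } v\in V_1.
\end{align*}
An edge $(v,u)$ is \emph{improving} if $v\in V_0$ and $x(u)>x(\sigma(v))$, or if $v\in V_1$ and $y(u)<y(\tau(v))$. We need the following standard fact.

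\begin{lemma}[\cite{VJ00,Lut08}]\label{lem:improve}
Let $\sigma'$ arise from an admissible $\sigma$ by switching to improving edges at one or more nodes. Then $\sigma'$ is admissible, and its valuation $x'$ satisfies $x'\ge x$ and $x'\ne x$. Symmetrically, improving switches of player~1 preserve admissibility and give $y'\le y$ and $y'\neq y$.
\end{lemma}

\subparagraph{Symmetric strategy improvement}
Both versions of the algorithm maintain an admissible pair $(\sigma,\tau)$ and \emph{offer} some of the improving edges.
\begin{itemize}
\item SSI~\cite{STV15} offers the improving edges that belong to $\bar\tau$ or $\bar\sigma$.
\item Generalized SSI~\cite{DLM24} offers an improving edge $(v,u)$ if $v\in V_0$ and $y(u)\ge y(\sigma(v))$, or if $v\in V_1$ and $x(u)\le x(\tau(v))$. This includes all edges offered by SSI.
\end{itemize}
If no edge is offered, the algorithm stops, and both strategies are optimal~\cite{STV15}. Otherwise an \emph{improvement rule} selects a nonempty set of offered edges, at most one for each node, and these are switched. This is one \emph{iteration}. We allow the rule to depend on the game, the history and random bits. In SSI, the rule SWITCH-ALL selects all offered edges.

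\subparagraph{Forced runs}
Our lower bounds come from runs that leave no freedom to the rule.

\begin{definition}\label{def:forced}
Fix an admissible pair and let $v\in V_0$. A successor of $v$ is \emph{advised} if it maximizes $y$ among the successors of $v$.
\begin{itemize}
\item The node $v$ is \emph{blocked} if every advised successor $u\ne\sigma(v)$ has $x(u)<x(\sigma(v))$.
\item It is \emph{ready} to switch to $u$ if $u$ is its only advised successor and $x(u)>x(\sigma(v))$.
\end{itemize}
For $v\in V_1$, replace $x,y,\sigma$ by $-y,-x,\tau$.

A \emph{forced run} of length $T$ is a sequence of $T+1$ admissible pairs with the following properties. In each pair but the last, one node is ready, all others are blocked, and the switch of the ready node yields the next pair. In the last pair, all nodes are blocked.
\end{definition}

\begin{lemma}\label{lem:forced}
If SSI starts at the first pair of a forced run, it follows this run, for every improvement rule and every choice of optimal counterstrategies. If all out-degrees are at most two, so does generalized SSI.
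\end{lemma}

\begin{proof}
Counterstrategies pick advised successors. So SSI offers no edge at a blocked node, and exactly the indicated edge at a ready node. If $v\in V_0$ has only the successors $\sigma(v)$ and $u$, then $y(u)\ge y(\sigma(v))$ means that $u$ is advised. The same holds dually for $V_1$, so the argument also applies to the generalized version.
\end{proof}

\section{Upper bounds}\label{sec:upper}

The first bound is the usual counting argument~\cite{BSV03,Lut08}, applied to both players.

\begin{lemma}\label{lem:count}
With any improvement rule, SSI and generalized SSI make at most $2n\prod_{q\in Q}(n_q+1)$ iterations on a sink parity game with $n$ nodes.
\end{lemma}

\begin{proof}
Each of the $2n$ values $x(v),y(v)$ is the weight of a simple path, so it lies in a set of $\prod_q(n_q+1)$ vectors. By Lemma~\ref{lem:improve} each value moves monotonically, and in every iteration at least one of them changes.
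\end{proof}

For fixed $d$ this is $O(n^{d+1})$. With SWITCH-ALL, the interplay of the two strategies saves a factor $n$.

\begin{proposition}\label{prop:upper}
Let $q_0=\min Q$. With SWITCH-ALL, SSI makes at most $n\prod_{q\in Q\setminus\{q_0\}}(2n_q+1)$ iterations.
\end{proposition}

\begin{proof}
Let $(\sigma_t,\tau_t)$ for $0\le t\le T$ be the run, with valuations $x_t,y_t$, and assume $T\geq1$. Put $\pi_t(v)=\bar\tau_t(v)$ for $v\in V_0$ and $\pi_t(v)=\bar\sigma_t(v)$ for $v\in V_1$. We claim that for $t<T$, $v\ne\top$ and $u=\pi_t(v)$,
\begin{equation}\label{eq:step}
x_{t+1}(v)\ge w(v)+x_t(u)\qquad\text{and}\qquad y_{t+1}(v)\le w(v)+y_t(u).
\end{equation}
By symmetry, let $v\in V_0$. The second inequality holds because $y_{t+1}(v)\le y_t(v)=w(v)+y_t(u)$. For the first, either $v$ switches to $u$, or $(v,u)$ is not improving and $v$ does not switch. In both cases $x_t(\sigma_{t+1}(v))\ge x_t(u)$, and the claim follows from $x_{t+1}\ge x_t$.

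\smallskip
\textit{A walk backwards in time.}
The last iteration changes some value, and $x_T\le y_T$. So there is a node $v_{T-1}$ with $x_{T-1}(v_{T-1})<y_{T-1}(v_{T-1})$. For $t=T-2,\dots,0$ define $v_t=\pi_t(v_{t+1})$, and write $X_t=x_t(v_t)$ and $Y_t=y_t(v_t)$. By~\eqref{eq:step}, as long as $v_{t+1}\neq\top$, the vectors
\[
\alpha_t=X_{t+1}-X_t-w(v_{t+1})\qquad\text{and}\qquad \beta_t=Y_t+w(v_{t+1})-Y_{t+1}
\]
are nonnegative in the order of $\mathbb Z^Q$. Their sum is $(Y_t-X_t)-(Y_{t+1}-X_{t+1})$. By downward induction on $t$, the gap $Y_t-X_t$ is positive, no $v_t$ is the sink, and the gap is nonincreasing in $t$.

\smallskip
\textit{Counting.}
Truncate a vector by deleting its entry at $q_0$. This map is additive and preserves weak inequalities. So the truncated gap is nonincreasing, and it takes at most $\prod_{q\ne q_0}(2n_q+1)$ values. It suffices to show that it keeps each value for fewer than $n$ indices $t$.

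Suppose that it is the same at $t$ and $t+1$. Then $\alpha_t$ and $\beta_t$ vanish outside $q_0$.
\begin{itemize}
\item If $q_0$ is even, the entry of $\alpha_t$ at $q_0$ is at least $0$. So $X_{t+1}$ has a larger sum of entries than $X_t$.
\item If $q_0$ is odd, the entry of $\beta_t$ at $q_0$ is at most $0$. So $Y_{t+1}$ has a larger sum of entries than $Y_t$.
\end{itemize}
Either sum counts the nodes other than $\top$ on a simple path, so it lies between $1$ and $n-1$. This proves the bound.
\end{proof}

\section{A counterexample with one digit for each priority}\label{sec:lanes}

Let $d\ge1$ and $k\ge2$. The game $G_{d,k}$ is given in Table~\ref{tab:lanes}. For $q=1,\dots,d$, \emph{lane} $q$ consists of the nodes $u_{q,1},\dots,u_{q,k}$, and $u_{q,1}$ and $u_{q,k}$ are its \emph{ends}. Note that the priority of a lane is bad for its owner. The nodes $z_1,\dots,z_{k+1}$ form the \emph{tail}. The game has $(d+1)k+2$ nodes, at most five times as many edges, and $d$ priorities.

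\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|l}
Node & Player & Priority & Successors\\ \hline
$u_{q,i}$ & $0$ if $q$ is odd, & $q$ & $u_{q,i-1}$ and $u_{q,i+1}$, where they exist\\
 & $1$ if $q$ is even & & $u_{1,1}$ and $u_{1,k}$, if $q\ge2$ (\emph{back edges})\\
 & & & all $u_{q+1,j}$ with $j$ odd, if $i=1$ and $q<d$\\
 & & & all $u_{q+1,j}$ with $j$ even, if $i=k$ and $q<d$\\
 & & & $z_1$, if $i=1$ and $q=d$\\
 & & & $\top$, if $i=k$ and $q=d$\\ \hline
$z_i$, $1\le i\le k+1$ & $0$ & $d$ & $z_{i+1}$, where $z_{k+2}=\top$\\ \hline
$\top$ & $0$ & $0$ & $\top$
\end{tabular}
\caption{The game $G_{d,k}$.}\label{tab:lanes}
\end{table}

The set $\Ex_q$ of \emph{exits} of lane $q$ is lane $q+1$ if $q<d$, and $\{z_1,\top\}$ if $q=d$. Each exit is a successor of exactly one end of lane $q$, and we say that it is \emph{attached} to that end. Neighbours in lane $q+1$ are attached to different ends. We write $B=\{u_{1,1},u_{1,k}\}$ for the heads of the back edges.

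\smallskip
\textit{Weights.}
Let $S_q$ be the sum of $|w(u)|$ over all nodes $u$ in lanes $1,\dots,q$, with $S_0=0$. We only use that the weights lie in an ordered abelian group and have the following properties.
\begin{enumerate}
\item[(W1)] Weights are negative in the lanes of player~0 and positive in the lanes of player~1.
\item[(W2)] Every node $u$ in lane $q$ has $|w(u)|>2S_{q-1}$.
\item[(W3)] The total weight of the tail has the sign of lane $d$, and its absolute value exceeds $S_d$.
\end{enumerate}

\textit{Rest configurations.}
A \emph{$q$-configuration} is a choice of successor for every node in lanes $1,\dots,q$. For $e\in\Ex_q$ we define the $q$-configuration $R_q(e)$ recursively. The end to which $e$ is attached points to $e$, and all other nodes of lane $q$ point along the lane towards that end. If $q\ge2$, the lower lanes are in $R_{q-1}(v)$, where $v$ is the \emph{other} end of lane $q$.

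\smallskip
\textit{Passes.}
Let $e,e'\in\Ex_q$ be attached to different ends. Rename the nodes of lane $q$ as $v_1,\dots,v_k$, in order along the lane, so that $e$ is attached to $v_1$ and $e'$ to $v_k$. Put $v_0=e$ and $v_{k+1}=e'$. The lane is in \emph{position} $i\in\{0,\dots,k\}$ if $v_j$ points to $v_{j-1}$ for $1\le j\le i$, and to $v_{j+1}$ for $i<j\le k$.

The \emph{pass} $P_q(e,e')$ is the sequence of $q$-configurations obtained by starting from $R_q(e)$, which has position $k$, and doing the following for $i=k,k-1,\dots,1$:
\begin{enumerate}
\item switch $v_i$ from $v_{i-1}$ to $v_{i+1}$, so that the lane is in position $i-1$;
\item if $i\ge2$ and $q\ge2$, carry out the pass $P_{q-1}(v_i,v_{i-1})$ in the lower lanes.
\end{enumerate}
The pass ends in $R_q(e')$. Its number $T_q$ of switches satisfies $T_1=k$ and $T_q=k+(k-1)T_{q-1}$, so $T_q>(k-1)^q$.

\smallskip
\textit{Admissibility.}
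Every configuration of $P_d(z_1,\top)$ defines a pair $(\sigma,\tau)$. From any node of a lane, the owner's strategy leads along the lane to an exit. Hence the highest lane met by a cycle of $G_\sigma$ belongs to player~1, and the cycle is positive by (W1) and (W2). Likewise all cycles of $G_\tau$ are negative. So all these pairs are admissible, and $G_{d,k}$ is a sink parity game.

\medskip
The goal of this section is the following statement.

\begin{proposition}\label{prop:lanes}
The pass $P_d(z_1,\top)$ is a forced run in $G_{d,k}$. Its length exceeds $(k-1)^d$.
\end{proposition}

We prove it by induction over the lanes. The induction hypothesis says that a pass is forced as long as the new exit is clearly the best one in the opponent's valuation, and clearly better than the old exit in the owner's valuation.

\begin{lemma}\label{lem:pass}
Let $(\sigma,\tau)$ be an admissible pair that agrees on lanes $1,\dots,q$ with a configuration $C$ of $P_q(e,e')$. If player~0 owns lane $q$, assume that
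\begin{enumerate}
\item[(A)] $y(e')>y(h)+S_q$ for all $h\in\Ex_q\setminus\{e'\}$, and
\item[(B)] $x(e')>x(e)+S_q$, unless $C$ is the last configuration of the pass.
\end{enumerate}
If player~1 owns lane $q$, assume the same with $x,y$ replaced by $-y,-x$. Then the node that makes the next switch of the pass, if there is one, is ready to make this switch. All other nodes in lanes $1,\dots,q$ are blocked.
\end{lemma}

\begin{proof}
We use induction on $q$ and write the proof for the case that player~0 owns lane $q$. The other case follows by exchanging the players and negating all weights; for this reason the text below also covers $q=2$.

Let $i$ be the position of lane $q$ in $C$, and put $m=\max(i,1)$ and $a_j=|w(v_j)|$. If $q\ge2$, the lower lanes are in one of two situations.
\begin{itemize}
\item They are \emph{resting} in $R_{q-1}(v_m)$. Then we put $t=m$.
\item They are \emph{moving}: $1\le i<k$, and they are in a configuration of $P_{q-1}(v_{i+1},v_i)$ other than the last. Then we put $t=i+1$.
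\end{itemize}
In both situations, some end of lane $q-1$ points to $v_t$, and no end points to a node $v_j$ with $j>t$. We first compute the two valuations on lane $q$.

\begin{observation}\label{obs:x}
We have $x(v_j)>x(v_m)+S_{q-1}$ for all $j\in\{1,\dots,k\}\setminus\{m\}$. If $i\ge1$, this also holds for $j=0$, and $x(v_{i+1})>x(v_{i-1})$. If $q\ge2$, then $x(b)\le x(v_m)+S_{q-1}$ for both $b\in B$.
\end{observation}

\begin{proof}
Following $\sigma$ gives
\[
x(v_j)=x(e)-(a_1+\dots+a_j)\quad(j\le i),\qquad x(v_j)=x(e')-(a_j+\dots+a_k)\quad(j>i).
\]
If $i=0$, then $x(v_j)\ge x(v_1)+a_1$ for $j>1$, and (W2) applies. Let $i\ge1$, so that $C$ is not the last configuration. For $0\le j<i$ we have $x(v_j)\ge x(v_i)+a_i$, and (W2) applies again. For $i<j\le k+1$, condition (B) gives
\[
x(v_j)\ge x(e')-(S_q-S_{q-1})>x(e)+S_{q-1}.
\]
Since $x(e)\ge x(v_{i-1})>x(v_i)$, the first two claims follow.

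For the last claim, note that $G_\sigma$ contains a simple path from $b$ through the lower lanes to $v_m$. It follows $\sigma$ in the lanes of player~0 and walks to an end in the lanes of player~1. Lane $q-1$ belongs to player~1, so there it can walk to the end to which $v_m$ is attached. The nodes before $v_m$ have total weight at most $S_{q-1}$.
\end{proof}

For $1\le j\le k+1$ let $c_j=y(e')-(a_j+\dots+a_k)$ be the value of walking from $v_j$ straight to $e'$. Thus $c_{j+1}=c_j+a_j$ and $y(v_j)\ge c_j$. By (A), every exit $h\ne e'$ has $y(h)<c_1$. If $q\ge2$, let $Y=\max_{b\in B}y(b)$.

\begin{observation}\label{obs:y}
If $q=1$, then $y(v_j)=c_j$ for $1\le j\le k$. If $q\ge2$, then
\[
y(v_j)\le\max(c_j,\;Y-a_j)\quad(1\le j\le k)\qquad\text{and}\qquad c_t<Y\le c_t+S_{q-1}.
\]
\end{observation}

\begin{proof}
An optimal path from $v_j$ in $G_\tau$ is simple, so it runs along the lane in one direction and then leaves it. If it leaves to $e'$, its weight is at most $c_j$. If it leaves to another exit, its weight is less than $c_1$. If it leaves by a back edge, its weight is at most $Y-a_j$. This proves the bounds on $y(v_j)$.

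Now take a path of weight $Y$ from $B$ to the sink. It first enters lane $q$ by an edge of $\tau$, hence at a node $v_j$ with $j\le t$. So
\[
Y\le S_{q-1}+\max(c_j,\;Y-a_j).
\]
As $a_j>S_{q-1}$, the maximum must be $c_j$, and $Y\le c_t+S_{q-1}$.

Conversely, let $u$ be the end of lane $q-1$ that points to $v_t$. There is a simple path in $G_\tau$ from $B$ to $u$ within the lower lanes. Indeed, if $q=2$, then $u\in B$. If $q\ge3$, then lane $q-2$ belongs to player~0, who can move from it to any node of lane $q-1$. This path contains a node of lane $q-1$, so its weight is positive by (W1) and (W2). Hence $Y>y(v_t)\ge c_t$.
\end{proof}

\textit{The case $q=1$.}
By Observation~\ref{obs:y}, the only advised successor of $v_j$ is $v_{j+1}$. For $j>i$ this is the current choice, so $v_j$ is blocked. For $j<i$ we have $x(v_{j+1})=x(v_{j-1})-a_j-a_{j+1}<x(v_{j-1})$, so $v_j$ is blocked as well. If $i\ge1$, then $v_i$ is ready by Observation~\ref{obs:x}. From now on let $q\ge2$.

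\smallskip
\textit{The nodes $v_j$ with $j\ge t$.}
Here $y(v_{j+1})\ge c_{j+1}\ge c_t+a_t>Y$. Every other successor of $v_j$ has a value of $y$ at most $\max(c_j,Y)<c_{j+1}$. So $v_{j+1}$ is the only advised successor. If $j>i$, it is the current choice, and $v_j$ is blocked. The remaining case is $j=t=i$, which occurs exactly if the lower lanes are resting and $i\ge1$. Then $v_i$ is ready by Observation~\ref{obs:x}, and its switch is the next one of the pass.

\smallskip
\textit{The nodes $v_j$ with $j<t$.}
Such a node has $j\le i$ and $j<k$. By Observation~\ref{obs:y} and $c_t<Y$, its neighbours in the lane have values of $y$ below $Y$, and so do the exits attached to $v_1$. Hence all its advised successors lie in $B$. For $b\in B$, Observation~\ref{obs:x} gives
\[
x(b)\le x(v_i)+S_{q-1}<x(v_{j-1}).
\]
So $v_j$ is blocked.

\smallskip
\textit{The lower lanes.}
By Observation~\ref{obs:x}, condition (A) holds for lane $q-1$ with new exit $v_m$. If the lower lanes are resting, they are in the last configuration of a pass from a neighbour of $v_m$ to $v_m$. Then all their nodes are blocked, by induction.

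If they are moving, then $t=i+1$, and Observation~\ref{obs:y} and (W2) give
\[
y(v_i)\le\max(c_i,\;Y-a_i)\le c_{i+1}+S_{q-1}-a_i<y(v_{i+1})-S_{q-1}.
\]
This is condition (B) for $P_{q-1}(v_{i+1},v_i)$. By induction, the next switch of that pass is ready and all other nodes in the lower lanes are blocked. It is also the next switch of $P_q(e,e')$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lanes}]
We have $x(\top)=y(\top)=0$, and $x(z_1)=y(z_1)$ is the total weight of the tail. By (W3), conditions (A) and (B) hold for $P_d(z_1,\top)$ at all times. The sink and the nodes of the tail have a single successor, so they are blocked. Now apply Lemma~\ref{lem:pass} with $q=d$.
\end{proof}

\section{Adapting the counterexample to the generalized version}\label{sec:binary}

In $G_{d,k}$, generalized SSI need not wait for the lower lanes, since it may take an edge that is not the best one in the opponent's valuation. We remove this freedom with a construction that works for every forced run. It extends a gadget of~\cite{DLM24}, in which the choice between two exits is spread over a short cycle and the opponent may send the pebble back into that cycle. Similar return edges appear in~\cite{QY26}.

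\begin{proposition}\label{prop:binary}
Let $G$ be a sink parity game with $n$ nodes, $m$ edges and $d$ priorities that has a forced run of length $T$. Then there is a sink parity game $\hat G$ with at most $n+2m$ nodes, at most $d+3$ priorities and out-degree at most two that has a forced run of length $2T$.
\end{proposition}

\begin{proof}
Shift the priorities by an even number so that they are at least $5$, and give the sink priority~$0$. For each node $v$ with successors $u_1,\dots,u_\ell$, where $\ell\ge2$, replace the outgoing edges of $v$ by the gadget in Table~\ref{tab:ring}. We call $r_1,\dots,r_\ell$ the \emph{ring nodes} and $g_1,\dots,g_\ell$ the \emph{guards}. Ring nodes are bad for the owner of $v$. A guard is good for the owner of $v$ and outweighs all ring nodes of the gadget.

\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|c|c}
Node & Player & Priority if $v\in V_0$ & Priority if $v\in V_1$ & Successors\\ \hline
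$v$ & owner of $v$ & $p(v)$ & $p(v)$ & $r_1$\\
$r_j$ & owner of $v$ & $3$ & $2$ & $g_j$, $r_{j+1}$\\
$g_j$ & the opponent & $4$ & $3$ & $u_j$, $r_{j+1}$
\end{tabular}
\caption{The gadget for a node $v$ with successors $u_1,\dots,u_\ell$. Indices are taken modulo $\ell$.}\label{tab:ring}
\end{table}

\textit{The run.}
Each guard $g_j$ always points to $u_j$. A ring node $r_j$ is \emph{open} if it points to $g_j$, and \emph{closed} otherwise. We \emph{represent} a pair $(\sigma,\tau)$ of $G$ by opening, in each gadget, only the ring node of the chosen successor. A switch of $v$ from $u_i$ to $u_j$ is carried out in two steps: first open $r_j$, then close $r_i$. We call the pair between the two steps \emph{intermediate}.

The first pair $(\hat\sigma,\hat\tau)$ is admissible. A cycle of $\hat G_{\hat\sigma}$ through a node of $G$ projects to a closed walk in $G_\sigma$, so its highest priority is even. A cycle inside a gadget of player~0 contains the guard of the open node and has highest priority $4$. A cycle inside a gadget of player~1 contains no guard and has highest priority $2$. The argument for $\hat\tau$ is the same, with highest priority $3$ in both kinds of gadget. The later pairs are admissible by Lemma~\ref{lem:improve}, once we have shown that each step is a switch of a ready node.

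\smallskip
\textit{Valuations.}
The \emph{leading part} of a vector consists of its entries at priorities at least $5$, and we write $\approx$ for equality of leading parts. A strict inequality between leading parts implies the same inequality between the full vectors.

Let $x,y$ be the valuations of a pair $(\sigma,\tau)$ of the given run. Let $\hat x,\hat y$ belong to its representation, or to the intermediate pair that follows. We claim that $\hat x\approx x$ and $\hat y\approx y$ on the nodes of $G$.

When the owner's strategy is fixed, a gadget can be left exactly towards those $u_j$ for which $r_j$ is open. When the opponent's strategy is fixed, it can be left towards every $u_j$. This proves the claim for the representation. In the intermediate pair, say for $v\in V_0$, the only change is that the edge $(v,u_j)$ is added to $G_\sigma$. Since $x(u_j)>x(\sigma(v))$, the inequality $x(v)\le w(v)+x(u_j)$ holds for the new edge, as it does for all edges of $G_\sigma$. So no least path weight changes, and the claim follows.

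By symmetry it suffices to examine the gadget of a node $v\in V_0$. Let $O$ be its set of open indices, and let $\sigma(v)=u_i$. For every index $h$,
\begin{align*}
\hat y(g_h)&\approx y(u_h), & \hat y(r_h)&\approx\max_{1\le s\le \ell} y(u_s),\\
\hat x(g_h)&\approx\min_{s\in O\cup\{h\}}x(u_s), & \hat x(r_h)&\approx\min_{s\in O}x(u_s)=x(u_i).
\end{align*}

\textit{Nodes that are blocked.}
\begin{enumerate}
\item Every guard $g_h$ is blocked. In $\hat G_{\hat\tau}$ there is a path from $r_{h+1}$ around the ring and through $g_h$ to $u_h$. The guard outweighs the ring nodes, so $\hat y(r_{h+1})>\hat y(u_h)$.
\item If $O=\{i\}$, then $r_i$ is blocked. From $r_{i+1}$ the pebble passes all ring nodes and arrives at $g_i$, so $\hat x(r_{i+1})<\hat x(g_i)$.
\item A closed node $r_h$ is blocked if $u_h$ is not advised in $G$, because then $\hat y(g_h)<\hat y(r_{h+1})$. It is also blocked if $x(u_h)<x(u_i)$, because then $\hat x(g_h)<\hat x(r_{h+1})$.
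\end{enumerate}
So if $v$ is blocked in $G$, all nodes of its gadget are blocked.

\smallskip
\textit{The gadget of the ready node.}
Let $v$ be ready to switch to $u_j$. Then $u_j$ is its only advised successor, and $x(u_j)>x(u_i)$. By items 1 and 3, only $r_i$ and $r_j$ remain to be considered. We record two facts, valid both for $O=\{i\}$ and for $O=\{i,j\}$.
\begin{itemize}
\item An optimal path from $r_{j+1}$ in $\hat G_{\hat\tau}$ leaves the gadget through $g_j$, after passing all ring nodes. So $\hat y(r_{j+1})<\hat y(g_j)$, and $g_j$ is the only advised successor of $r_j$.
\item We have $\hat x(u_j)>\hat x(r_{j+1})$ by leading parts. So an optimal path from $g_j$ in $\hat G_{\hat\sigma}$ continues to $r_{j+1}$.
\end{itemize}

Let $O=\{i\}$. Then $r_i$ is blocked by item 2. Moreover $\hat x(g_j)=w(g_j)+\hat x(r_{j+1})>\hat x(r_{j+1})$, so $r_j$ is ready to open.

Let $O=\{i,j\}$. Then $r_j$ points to its only advised successor and is blocked. The only advised successor of $r_i$ is $r_{i+1}$, since $y(u_i)<y(u_j)$. The optimal path from $r_{i+1}$ in $\hat G_{\hat\sigma}$ passes all ring nodes and the guard $g_j$ before it reaches $g_i$. So $\hat x(r_{i+1})>\hat x(g_i)$, and $r_i$ is ready to close.

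The nodes of $G$ have a single successor in $\hat G$ and are blocked. Hence the run in $\hat G$ is forced.
\end{proof}

\section{Concluding the proof}\label{sec:conclude}

We first transfer forced runs to the other two classes of games. Give the nodes of a sink parity game with $n$ nodes and positive priorities the integer weights $(-2n)^{p(v)}$, and give the sink weight~$0$. In the resulting mean payoff game, a best response to an admissible strategy goes to the sink, and the valuation is the total weight collected on the way~\cite{BV07}. In the discounted payoff game, the valuation is the discounted sum against a best response~\cite{Puri95}.

\begin{lemma}\label{lem:transfer}
A forced run of the parity game is also forced in this mean payoff game, and in the discounted payoff game for every discount factor $\lambda$ sufficiently close to $1$.
\end{lemma}

\begin{proof}
The integer weights order simple paths in the same way as the vector weights, and they give every cycle the same sign. This settles the mean payoff game.

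Fix an admissible $\sigma$ and any strategy of player~1. As $\lambda\to1$, the discounted sum of a play tends to the weight of its path if it reaches the sink. Otherwise it ends in a positive cycle, and the sum tends to $+\infty$. So the discounted valuation of $\sigma$ tends to $x$, and likewise that of $\tau$ tends to $y$. For $\lambda$ close to $1$, all strict inequalities between values in the finitely many pairs of the run therefore persist. In particular, no further successor becomes advised. So blocked nodes stay blocked and ready nodes stay ready.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) Let $k=\lfloor(n-2)/(d+1)\rfloor\ge3$. Then $G_{d,k}$ has at most $n$ nodes and at most $5n$ edges, and $k-1>n/(d+1)-3$. The lower bounds follow from Proposition~\ref{prop:lanes} and Lemmas~\ref{lem:forced} and~\ref{lem:transfer}. The upper bound follows from Lemma~\ref{lem:count} and the inequality of arithmetic and geometric means, as $(n/d+1)^d$ is increasing in $d$.

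\smallskip
(b) The expression $d(3n/d)^d$ is increasing in $d$ for $d\le n$, so we may assume that there are exactly $d$ priorities. For $d=1$, Proposition~\ref{prop:upper} gives the bound $n$. For $d\ge2$ we use $2n_q+1\le3n_q$ and obtain the bound
\[
n\Bigl(\frac{3n}{d-1}\Bigr)^{d-1}\le e\,n\Bigl(\frac{3n}{d}\Bigr)^{d-1}\le d\Bigl(\frac{3n}{d}\Bigr)^{d}.
\]
Since $n/(d+1)-3\ge n/(8d)$, the lower bound in (a) matches this up to the constant in the base.

\smallskip
(c) Add $k$ \emph{spectators} to $G_{d,k}$. These are nodes of player~1 with priority $1$, with edges to all nodes of lane~1 and no incoming edges. They do not affect the valuations of other nodes. Let the rule switch a single spectator whenever it can, and make the switch of $P_d(z_1,\top)$ otherwise.

The proof of Lemma~\ref{lem:pass} hands conditions (A) and (B) down to each lane, so Observations~\ref{obs:x} and~\ref{obs:y} apply to lane~1 throughout the run. In position $i$, the node $v_{\max(i,1)}$ is therefore the only advised successor of a spectator. Between two passes of lane~1 this node does not change. Let all spectators point to it initially.

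When lane~1 reaches a position $i$ with $1\le i<k$, the spectators point to $v_{i+1}$, and $y(v_i)=c_i<c_{i+1}=y(v_{i+1})$. So they all switch to $v_i$, one after the other. This happens $k-1$ times in each of the $(k-1)^{d-1}$ passes of lane~1. We get at least $k(k-1)^d$ iterations with $(d+2)k+2$ nodes, which is $\Omega(n^{d+1})$ for fixed $d$. The upper bound in (a) matches this.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Take the game from the proof of Theorem~\ref{thm:main}(a) with $n'=\lfloor n/11\rfloor$ nodes and $d-3$ priorities, and apply Proposition~\ref{prop:binary}. The result has at most $11n'\le n$ nodes and at most $d$ priorities. Since $n'/(d-2)\ge n/(11d)\geq4$, its forced run has the claimed length. Now use Lemmas~\ref{lem:forced} and~\ref{lem:transfer}. The upper bound is Lemma~\ref{lem:count}.
\end{proof}

\section{Discussion}\label{sec:discussion}

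The restriction to the opponent's advice does not protect SSI from the trivial counting bound. For a fixed number of priorities, the best rule takes $\Theta(n^d)$ iterations, roughly the square of the running time of small progress measures. The choice of rule changes the worst case by a factor of order $n$ at most.

The lower bound does not depend on equal priorities being treated alike. Some implementations first make all priorities distinct, as in~\cite{VJ00}. Replace the tail by a single node of priority $d+2$. Then (W1)--(W3) hold for every refinement to distinct priorities that preserves their order and parity, so the run is the same.

Three questions remain open.
\begin{enumerate}
\item For $d$ proportional to $n$, our bounds determine the worst case only up to a constant in the base. In terms of $n$ alone, the lane games give about $4^{n/5}$ iterations, which is less than the $2^{n/2}-3$ of~\cite{DLM24}, while Lemma~\ref{lem:count} gives $O(n2^n)$. What is the right base?
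\item Is the exponent $d-3$ for generalized SSI only an artefact of the three auxiliary priorities in Proposition~\ref{prop:binary}?
\item Lemma~\ref{lem:count} uses that the value of a path depends only on its set of nodes. This fails for mean payoff games with weights on the edges. Can such games force a superexponential number of iterations for every rule?
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{BSV03} H.~Bj\"orklund, S.~Sandberg and S.~Vorobyov. A discrete subexponential algorithm for parity games. In \emph{STACS}, 2003.
\bibitem{BV07} H.~Bj\"orklund and S.~Vorobyov. A combinatorial strongly subexponential strategy improvement algorithm for mean payoff games. \emph{Discrete Applied Mathematics} 155(2), 2007.
\bibitem{CJKLS17} C.~S. Calude, S.~Jain, B.~Khoussainov, W.~Li and F.~Stephan. Deciding parity games in quasipolynomial time. In \emph{STOC}, 2017.
\bibitem{Com26} C.~Comin. Explicit strongly polynomial bounds for mean-payoff and parity games. arXiv:2612.09645, 2026.
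\bibitem{DLM24} T.~van Dijk, G.~Loho and M.~T. Maat. The worst-case complexity of symmetric strategy improvement. In \emph{CSL}, LIPIcs 288, 24:1--24:19, 2024. arXiv:2309.02223.
\bibitem{DLMM25} Y.~Disser, G.~Loho, M.~Maat and N.~Mosis. Lower bounds for ranking-based pivot rules. arXiv:2512.16684, 2025.
\bibitem{EJS01} E.~A. Emerson, C.~S. Jutla and A.~P. Sistla. On model checking for the $\mu$-calculus and its fragments. \emph{Theoretical Computer Science} 258, 2001.
\bibitem{Fea17} J.~Fearnley. Efficient parallel strategy improvement for parity games. In \emph{CAV}, 2017.
\bibitem{Fri11} O.~Friedmann. An exponential lower bound for the latest deterministic strategy iteration algorithms. \emph{Logical Methods in Computer Science} 7(3), 2011.
\bibitem{Jur00} M.~Jurdzi\'nski. Small progress measures for solving parity games. In \emph{STACS}, 2000.
\bibitem{Lut08} M.~Luttenberger. Strategy iteration using non-deterministic strategies for solving parity games. arXiv:0806.2923, 2008.
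\bibitem{OAI26} OpenAI. Deterministic quasipolynomial-time mean-payoff games. Preprint, 2026.
\bibitem{Puri95} A.~Puri. \emph{Theory of hybrid systems and discrete event systems}. PhD thesis, University of California, Berkeley, 1995.
\bibitem{QY26} X.~Qiao and T.~Yao. A common exponential lower bound for Dantzig and modified simplex in deterministic discounted games. arXiv:2611.22977, 2026.
\bibitem{STV15} S.~Schewe, A.~Trivedi and T.~Varghese. Symmetric strategy improvement. In \emph{ICALP}, LNCS 9135, 388--400, 2015.
\bibitem{VJ00} J.~V\"oge and M.~Jurdzi\'nski. A discrete strategy improvement algorithm for solving parity games. In \emph{CAV}, 2000.
\end{thebibliography}

\appendix
\section{Example}

We trace the run on $G_{2,2}$, writing $a_i=u_{1,i}$ and $b_i=u_{2,i}$. We use weight $-1$ in lane~1 and weight $10$ in lane~2 and on the tail. These satisfy (W1)--(W3), and $x(z_1)=y(z_1)=30$. Initially $a_1\to a_2\to b_2\to b_1\to z_1$. Values are listed in the order $a_1,a_2,b_1,b_2$.

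\begin{center}
\begin{tabular}{c|c|c|c}
Iteration & $x$ & $y$ & Switch\\ \hline
1 & $8,\ 9,\ 18,\ 10$ & $48,\ 49,\ 40,\ 50$ & $(b_2,\top)$\\
2 & $8,\ 9,\ 18,\ 10$ & $39,\ 38,\ 40,\ 10$ & $(a_1,b_1)$\\
3 & $18,\ 9,\ 19,\ 10$ & $39,\ 38,\ 40,\ 10$ & $(a_2,a_1)$\\
4 & $19,\ 18,\ 20,\ 10$ & $39,\ 38,\ 40,\ 10$ & $(b_1,b_2)$\\
end & $19,\ 18,\ 20,\ 10$ & $19,\ 18,\ 20,\ 10$ & none
\end{tabular}
\end{center}

The edge $(b_1,b_2)$ is improving from the second iteration on. In iterations 2 and 3, however, the advised successor of $b_1$ is the head of a back edge, whose value of $y$ exceeds $30$. So $b_1$ has to wait until lane~1 has completed its pass.

\end{document}
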